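\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\title{The cone conjecture for anticanonical genus one fibrations\\ in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\P{\mathbf{P}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Nef}[1]{\overline{A(#1)}}
\newcommand{\Mov}[1]{\overline{M(#1)}}
\newcommand{\Curv}[1]{\overline{\mathrm{Curv}(#1)}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newenvironment{pf}{\noindent{\bf Proof:}}{\quad QED\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
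\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\maketitle

A variety with semiample anticanonical divisor can have infinitely many contractions and infinitely many flops. According to the Morrison--Kawamata cone conjecture, symmetry is the only reason for this. The nef cone should be rational polyhedral up to automorphisms, and the movable cone up to pseudo-automorphisms.

Prendergast-Smith \cite{PS1} tested this on the blowup of $\P^3$ in the $8$ basepoints of a net of quadrics, in characteristic $0$. He showed that the nef cone is rational polyhedral, and he proved the conjecture for the movable cone when the net has no reducible member. The anticanonical map of such a threefold is a fibration in curves of genus one. In this paper we keep only that property, and we allow any dimension and any characteristic.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field of arbitrary characteristic. Suppose $-K_X$ is semiample of Iitaka dimension $n-1$, and let $f:X\to S$ be the fibration it defines.

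\quad (1) The nef cone $\Nef{X}$ has a rational polyhedral fundamental domain for the action of $\Aut(X)$. If $n\geq 3$, $f$ is flat and $S$ has Picard number $1$, then $\Nef{X}$ is itself rational polyhedral.

\quad (2) If $n=3$, then every nef class is effective, and the effective movable cone $\Mov{X}^e$ has a rational polyhedral fundamental domain for the action of $\PsAut(X)$. Up to isomorphism $X$ has finitely many small $\Q$-factorial modifications, and they are all smooth.

The same holds for the groups $\Aut(X,\Delta)$ and $\PsAut(X,\Delta)$, where $\Delta$ is any effective $\R$-divisor with $K_X+\Delta\equiv 0$.
\end{theorem}

Characteristics $2$ and $3$ are included. The general fibre of $f$ may be singular or non-reduced. Except where flatness is stated, special fibres may have any dimension. The blowup of $\P^3$ in the base locus of a net of quadrics has a flat anticanonical fibration over $\P^2$, so we obtain:

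\begin{corollary}
Let $X$ be the blowup of $\P^3$ in $8$ distinct points forming the base locus of a net of quadrics, in any characteristic and with any number of reducible members. Then $\Nef{X}$ is rational polyhedral and spanned by effective divisors, and $\PsAut(X)$ acts on $\Mov{X}^e$ with a rational polyhedral fundamental domain.
\end{corollary}

In characteristic $0$ the conjecture for the varieties of Theorem \ref{main} is a special case of a theorem of Xu \cite{Xu1}, whose proof uses the minimal model program. The main contribution here is therefore in positive characteristic. Our proof of (1) uses no contractions, no flips and no resolution of singularities beyond dimension $2$. It combines the Hodge index theorem on surfaces swept out by fibres with the Frobenius methods of Musta\c{t}\u{a}--Schwede \cite{MS} and Cascini--Tanaka--Xu \cite{CTX}. As in \cite{Kawamata, Totaro1, PS1}, the symmetries come from translations of the generic fibre.

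For threefolds Theorem \ref{main} gives the whole conjecture. For $n\geq 4$ in positive characteristic, we do not prove that all nef classes are effective, and we do not treat the movable cone. Taking $X$ to be a product with an elliptic curve shows that these questions contain the corresponding ones for all Fano manifolds of dimension $n-1$.

\section{The cone conjecture}

We work over an algebraically closed field $k$ of characteristic $p\geq 0$. Curves in a variety are integral and projective. Let $N^1(X)$ be the space of $\R$-Cartier divisors on a projective variety $X$ modulo numerical equivalence. It contains the nef cone $\Nef{X}$ and the closed movable cone $\Mov{X}$. Its dual contains the closed cone of curves $\Curv{X}$. A class is {\it effective} if it contains an effective $\R$-divisor, and the superscript $e$ denotes the effective classes in a cone.

A {\it small $\Q$-factorial modification} (SQM) of $X$ is a birational map to a $\Q$-factorial projective variety which is an isomorphism in codimension $1$. A {\it pseudo-automorphism} is such a map from $X$ to itself. We write $\Aut(X,\Delta)$ and $\PsAut(X,\Delta)$ for the automorphisms and pseudo-automorphisms preserving a divisor $\Delta$. A {\it fundamental domain} for a group acting on a cone is a subcone whose translates cover the cone, and whose interior is disjoint from its translate by any element acting nontrivially.

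\begin{conjecture}[\cite{Morrison, Kawamata, Totaro2}]\label{conj}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair with $\Delta$ effective and $K_X+\Delta\equiv 0$.

\quad (1) $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain on $\Nef{X}^e$, and finitely many orbits on the faces given by contractions.

\quad (2) $\PsAut(X,\Delta)$ has a rational polyhedral fundamental domain on $\Mov{X}^e$, and finitely many orbits on the nef cones of SQMs of $X$.
\end{conjecture}

In (1) the second assertion follows from the first, because the fundamental domain has finitely many faces. If $X$ is smooth and $|-mK_X|$ is free, we obtain a pair as in the conjecture by averaging many general members of $|-mK_X|$ and dividing by $m$.

In characteristic $0$ the conjecture is known for surface pairs \cite{Totaro2}. The results of \cite{PS1} were extended in \cite{PS2, CPS}, and then by Xu \cite{Xu1} to all pairs with $\kappa(-K_X)\geq\dim X-2$. Recently Xu \cite{Xu2} proved the conjecture for rationally connected complex pairs, assuming the existence of good minimal models. In positive characteristic there are results for K3 and Enriques surfaces \cite{LM, Wang, BMS}.

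Our fundamental domains will come from the following result \cite[Proposition-Definition 4.1, Application 4.14]{Looijenga}.

\begin{theorem}[Looijenga]\label{looijenga}
Let $C$ be a nonempty open convex cone, containing no line, in a real vector space with a lattice. Let $G$ be a group of automorphisms of the lattice which preserves $C$. Suppose $U\subset\overline{C}$ is a rational polyhedral cone with $C\subset G\cdot U$. Then $G\cdot U$ is the convex hull of the rational points of $\overline{C}$, and $G$ has a rational polyhedral fundamental domain on it.
\end{theorem}

\section{Genus one fibrations}\label{sect-fib}

From now on $f:X\to S$ is as in Theorem \ref{main}. So $S$ is normal, $f_*\cO_X=\cO_S$, and $-K_X$ is $\Q$-linearly equivalent to the pullback of an ample $\Q$-divisor. The generic fibre $X_\eta$ is a regular curve whose canonical divisor has degree $0$. In this section we describe the classes which come from the base, and the action of translations.

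Let $F$ be the class of a general fibre. Fix a very ample divisor $H$ and put $d=H\cdot F$. A divisor is {\it vertical} if no component dominates $S$. Let $W\subset F^\perp\subset N^1(X)$ be the span of the vertical divisors.

Since $f$ need not be flat, we flatten it. Let $S'$ be the normalisation of the graph of the rational map from $S$ to the Hilbert scheme of $X$. Let $X'\subset X\times S'$ be the universal family. Then $X'$ is integral, $\mu:X'\to X$ is birational, and $f':X'\to S'$ is flat. The fibres of $f'$ are connected subschemes of $X$ of pure dimension $1$ and class $F$. Let $V\subset F^\perp$ be the subspace of classes which have degree $0$ on every component of every fibre of $f'$.

For divisors $D,E$ on $X$ the {\it Deligne pairing} is the line bundle
$$\pair{D}{E}=\lambda(D+E)-\lambda(D)-\lambda(E)+\lambda(0),\qquad \lambda(D)=\det Rf'_*\mu^*\cO_X(D),$$
on $S'$. It commutes with base change. By Riemann--Roch \cite[Theorem 18.3]{Fulton}, over the smooth locus of $S'$ it is $\Q$-linearly equivalent to $f'_*(\mu^*D\cdot\mu^*E)$. Likewise its degree on a curve $B\subset S'$ is $D\cdot E\cdot X'_B$, where $X'_B$ is the pullback of $X'$ to the normalisation of $B$. So it defines a symmetric bilinear map $N^1(X)\times N^1(X)\to N^1(S')$, which takes pairs of nef classes to nef classes. Define a linear map
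$$\theta:N^1(X)\to N^1(X'),\qquad \theta(D)=\mu^*D-\tfrac1d f'^*\pair{D}{H}.$$

\begin{lemma}\label{hodge}
(a) Let $D\in V$ and let $B\subset S'$ be a curve. Then $\pair{D}{D}\cdot B\leq 0$. If equality holds, then $\theta(D)$ has degree $0$ on every curve in $f'^{-1}(B)$.

(b) If $D\in V$ is nef or belongs to $W$, then $\theta(D)=0$.

(c) If $\beta\in N^1(S')$ and $f'^*\beta$ has degree $0$ on all curves contracted by $\mu$, then $f'^*\beta=\mu^*w$, where $w=\mu_*f'^*\beta\in W$.

(d) Every nef class in $F^\perp$ belongs to $V\cap W$.
\end{lemma}

\begin{pf}
(a) By flatness each component $T_j$ of $X'_B$ is a surface dominating $B$. Let $\phi$ be the pullback of a point of the normalisation of $B$. On $T_j$ we have $D\cdot\phi=\phi^2=0$. By the Hodge index theorem $D^2\cdot T_j\leq 0$, with equality only if $D\equiv t_j\phi$ on $T_j$ for some number $t_j$. Suppose equality holds for all $j$. The generic fibre of $X'_B$ is connected, so the $T_j$ are joined along curves dominating $B$. Hence the $t_j$ have a common value $t$. Then $\pair{D}{H}\cdot B=td$, which gives the claim.

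(b) By (a) the class $-\pair{D}{D}$ is nef, and it suffices to show that it is zero. If $D$ is nef this is clear, since $\pair{D}{D}$ is then nef as well. If $D\in W$, let $B$ be a general complete intersection of very ample divisors on $S'$. Then $D\cdot X'_B$ is represented by a cycle supported in fibres, so $\pair{D}{D}\cdot B=0$. A nef class of degree $0$ on such a curve is zero.

(c) This is the negativity lemma \cite[Lemma 3.39]{KM}, applied on the normalisation of $X'$.

(d) Such a class has degree $0$ on each component of a fibre of $f'$. Now apply (b) and (c).
\end{pf}

Neither the construction nor the lemma uses the canonical class. They apply equally to any proper fibration with connected $1$-dimensional fibres defined on an open subset of $X$.

Next we consider translations. Their action modulo $W$ is well known \cite{Kawamata, Totaro1}. We shall also need the exact vertical term, including its coefficients along divisors whose image in $S$ has codimension at least $2$. Let $G$ be the group of pseudo-automorphisms of $X$ over $S$ which preserve each vertical prime divisor. It acts trivially on $W$. An effective $\Delta\equiv-K_X$ is vertical, so $G\subset\PsAut(X,\Delta)$.

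\begin{lemma}\label{translation}
If $X_\eta$ is not smooth, then $F^\perp=W$. Suppose $X_\eta$ is smooth, and let $D$ be a divisor with $D\cdot F=0$. After replacing $D$ by a positive multiple, translation by $D$ on $X_\eta$ defines an element $g_D\in G$, and
$$g_D(E)\equiv E+(E\cdot F)D \pmod W\qquad\text{for all }E\in N^1(X).$$
If moreover $D\in V$, then
\begin{equation}\label{formula}
g_D(H)=H+dD-\mu_*f'^*\left(\pair{D}{H}+\tfrac d2\pair{D}{D}\right).
\end{equation}
\end{lemma}

\begin{pf}
Suppose $X_\eta$ is not smooth, and let $C$ be the normalisation of the reduced geometric generic fibre. By \cite{Tanaka1} the pullback of $K_{X_\eta}$ is $K_C$ plus a nonzero effective divisor, so $C\cong\P^1$. Since $X_\eta$ is normal, the map from $C$ to the geometric generic fibre is a finite universal homeomorphism. Hence every line bundle of degree $0$ on $X_\eta$ is torsion, and $F^\perp=W$.

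Now let $X_\eta$ be smooth, and write $g$ for translation by $D$. It sends a divisor $E$ on $X_\eta$ to one linearly equivalent to $E+(\deg E)D$. At each codimension $1$ point $\xi$ of $S'$ take the minimal regular model of $X_\eta$ \cite[Chapter 9]{Liu}. For all but finitely many $\xi$ this model is smooth and is given by $X'$. So the models glue to a smooth variety $Y$ with a proper flat morphism $h:Y\to U$, where $U\subset S'$ is a smooth open set whose complement has codimension at least $2$. By uniqueness of minimal models we may choose $U$ so that $g$ is an automorphism of $Y$. Replacing $D$ by a multiple, we may assume that $g$ preserves every component of every fibre $Y_\xi$. Let $Z$ be the normalised graph of $Y\dashrightarrow X'$, with its maps $\pi_X:Z\to X$ and $\pi_Y:Z\to Y$.

We compare the prime divisors of $X$ and $Y$, regarded as valuations. Since $f'$ is flat, every vertical prime divisor of $X$ lies over some $\xi$. Fix a point $\xi$ over which there is such a divisor. Write
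$$K_Z=\pi_X^*K_X+E_X=\pi_Y^*K_Y+E_Y.$$
As $X$ and $Y$ are smooth, $E_X$ and $E_Y$ are effective, and their components are exactly the exceptional divisors of $\pi_X$ and $\pi_Y$. Both $K_X$ and $K_Y$ have degree $0$ on all components of $Z_\xi$. By Zariski's lemma, $E_Y-E_X=tZ_\xi$ over $\xi$ for some $t\in\Q$. The coefficient along a divisor of $X$ shows that $t\geq0$. The coefficient along a divisor of $Y$ shows that $t\leq 0$. So $X$ and $Y$ have the same divisors over $\xi$. Thus every prime divisor of $X$ is a divisor of $Y$, and $g$ fixes the vertical ones and permutes the others. This proves $g\in G$, and the first formula follows.

Suppose $D\in V$. Put $D_Y=\pi_{Y*}\pi_X^*D$ and $H_Y=\pi_{Y*}\pi_X^*H$. The negativity lemma gives $\pi_X^*D=\pi_Y^*D_Y$. So $D_Y$ is numerically trivial on the fibres of $h$, and by the projection formula
$$h_*(D_Y\cdot H_Y)\sim_\Q\pair{D}{H}|_U,\qquad h_*(D_Y^2)\sim_\Q\pair{D}{D}|_U.$$
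The divisor $g(H_Y)-H_Y-dD_Y$ is linearly trivial on $X_\eta$ and has degree $0$ on each component of each $Y_\xi$. By Zariski's lemma again,
$$g(H_Y)\sim H_Y+dD_Y+h^*\beta$$
for a $\Q$-divisor $\beta$ on $U$. Square both sides and push forward to $U$. Since $h_*(g(H_Y)^2)=h_*(H_Y^2)$, we get
$$0\sim_\Q 2d\pair{D}{H}+d^2\pair{D}{D}+2d\beta\quad\text{on }U.$$
Substituting for $\beta$ and discarding the prime divisors of $Y$ which do not appear on $X$ gives (\ref{formula}).
\end{pf}

\section{Nef cones}\label{sect-nef}

In this section we prove statement (1) of Theorem \ref{main}. Call $\Sigma\subset N^1(X)$ a {\it slab} if it is the preimage of the cone over a rational polytope in the affine hyperplane $\{D\cdot F=1\}$ of $N^1(X)/W$. A slab contains $W$ and is defined by finitely many rational inequalities. We first show that inside a slab, nefness is tested by finitely many curves. We then show that the translates of one slab by automorphisms cover the nef cone.

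In place of curves of bounded degree we use curves whose degree is bounded in terms of their multiplicity. For $c>0$, say that a curve $C\subset X$ is {\it $c$-small} if $H\cdot C\leq c\mult_xC$ for some closed point $x$. Such curves may fall into infinitely many numerical classes, and the next lemma makes up for this. Its proof is a version in families of the cutting procedure of \cite[Section 3]{CTX}.

\begin{lemma}\label{gap}
Let $L\in N^1(X)$ be nef and let $c>0$. There is $\delta>0$ such that every $c$-small curve $C$ satisfies either $L\cdot C=0$ or $L\cdot C\geq\delta H\cdot C$.
\end{lemma}

\begin{pf}
We prove a more general statement. Let $T$ be a variety, $x:T\to X$ a morphism, and $Y\subset T\times X$ a closed subset whose fibres over $T$ have dimension at most $r$. We claim that one $\delta$ works for all closed points $t\in T$ and all curves $C\subset Y_t$ with $H\cdot C\leq c\mult_{x(t)}C$. The lemma is the case $T=X$, $x=\mathrm{id}$, $Y=X\times X$.

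We use induction on $r$, the case $r=0$ being empty, and then on $\dim T$. So we may shrink $T$, replace it by a generically finite cover, and treat the components of $Y$ separately. Thus we may assume that $Y\to T$ is flat with geometrically integral fibres of dimension $r$, and that $x(t)\in Y_t$ for all $t$. The number $l=L\cdot H^{r-1}\cdot Y_t$ is independent of $t$. If $l=0$, then the nef class $L$ is numerically trivial on each $Y_t$ and we are done.

Suppose $l>0$, and let $e$ be the multiplicity of the generic fibre at the point given by $x$. Choose $m$ with $ml>e(3c)^r$. Choose a $\Q$-divisor $A$ such that $A-(H+mL)$ and $(2H+mL)-A$ are ample. Then $A^r\cdot Y_t>e(3c)^r$. Counting conditions, for large divisible $j$ the generic fibre has a nonzero section $s$ of $jA$ lying in $\fm_x^{\lceil 3cj\rceil}$. After shrinking $T$ it gives such a section $s_t\neq0$ on every $Y_t$. If $s_t$ does not vanish identically on $C$, then
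$$(2H+mL)\cdot C\geq A\cdot C\geq 3c\mult_{x(t)}C\geq 3H\cdot C,$$
so $L\cdot C\geq\frac1mH\cdot C$. The other curves lie in the zero set of $s$, whose fibres have dimension less than $r$. Induction on $r$ applies to them.
\end{pf}

To produce small curves we use the following variant of the main result of \cite{MS}.

\begin{lemma}\label{jets}
Let $x\in X$ be a closed point, $N$ an integral divisor, and $\Delta$ an effective $\R$-divisor with $\mult_x\Delta<\frac12$. Suppose $M=N-K_X-\Delta$ is ample and $M\cdot C\geq(n+2)\mult_xC$ for all curves $C$ through $x$. Then $H^0(X,N)\to\cO_X(N)\otimes\cO_X/\fm_x^2$ is surjective.
\end{lemma}

\begin{pf}
Let $\pi:\tilde X\to X$ be the blowup of $x$, with exceptional divisor $E$. Then $\pi^*M-(n+2)E$ is nef, so $\pi^*M-(n+1)E$ is ample. This last class equals $\pi^*N-2E-K_{\tilde X}-\pi^*\Delta$, and $\pi^*\Delta$ has multiplicity less than $1$ at all points of $E$. If $p=0$, the lemma therefore follows from Nadel vanishing, after perturbing $\Delta$ to a $\Q$-divisor.

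Suppose $p>0$, and let $q=p^e$. For an effective divisor $\Theta$ consider the trace of Frobenius
\begin{equation}\label{trace}
\Fr^e_*\cO_X((1-q)K_X-\Theta)\to\cO_X .
\end{equation}
It is surjective at $x$ whenever $\mult_x\Theta<q$, because the equation of $\Theta$ is then not in the Frobenius power $\fm_x^{[q]}$. Take $\Theta=\lfloor q\Delta\rfloor$ and twist by $N$. We get a map $\Fr^e_*\cO_X(N_q)\to\cO_X(N)$ which is surjective at $x$, where
$$N_q=qN+(1-q)K_X-\Theta=qM+K_X+\{q\Delta\}.$$
It sends $\fm_x^{(n+1)q}\cO_X(N_q)$ into $\fm_x^2\cO_X(N)$, since $\fm_x^{(n+1)q}\subset(\fm_x^2)^{[q]}$. Now $\pi^*N_q-(n+1)qE$ is $q$ times a fixed ample class, plus a bounded class. By Fujita's vanishing theorem \cite{Fujita} it has no $H^1$ for $q$ large. So $H^0(X,N_q)$ surjects onto $\cO_X(N_q)\otimes\cO_X/\fm_x^{(n+1)q}$, and applying the trace finishes the proof.
\end{pf}

\begin{lemma}\label{smallcurve}
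Let $D\in N^1(X)$ be nef but not ample, and let $a,t>0$. Suppose that for each closed point $x$ there is an effective $\R$-divisor $\Delta_x$ with $\mult_x\Delta_x<\frac12$ such that $tD-K_X-\Delta_x-aH$ is nef. Then $D\cdot C=0$ for some $c$-small curve $C$, where $c=2(n+2)/a$.
\end{lemma}

\begin{pf}
Suppose not. By Lemma \ref{gap} there is $\delta>0$ with $D\cdot C\geq\delta H\cdot C\geq\delta\mult_xC$ for all $c$-small $C$ and all $x$. Put $m=(n+2)/\delta$ and $M_0=\frac a2H+mD$. Then $M_0\cdot C\geq(n+2)\mult_xC$ for every curve $C$, small or not, and every $x$.

Let $s\geq t+m$, and let $N$ be an integral divisor so close to $sD$ that $N-sD+\frac a2H$ is ample. Then
$$N-K_X-\Delta_x=M_0+(tD-K_X-\Delta_x-aH)+(s-t-m)D+(N-sD+\tfrac a2H)$$
is the sum of $M_0$ and an ample class. By Lemma \ref{jets}, $|N|$ defines an unramified morphism, so $N$ is ample. By Diophantine approximation \cite[Lemma 3.7.7]{BCHM} applied to $(t+m)D$, the class $D$ is a positive combination of such divisors $N$. So $D$ is ample, a contradiction.
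\end{pf}

\begin{lemma}\label{convex}
Let $T$ be a bounded set of linear forms on a finite-dimensional real vector space, and let $Q$ be the cone on which they are all nonnegative. Suppose that for each $L\in Q$ the nonzero values $\tau(L)$, $\tau\in T$, are bounded away from $0$. Then $Q$ is cut out by a finite subset of $T$.
\end{lemma}

\begin{pf}
We use induction on the dimension of the span of $T$. Dividing by the common kernel, we may assume that $T$ spans the dual space. Let $0\neq L\in Q$ and put $T_L=\{\tau\in T:\tau(L)=0\}$. By hypothesis $Q$ is cut out by $T_L$ in a neighbourhood of $L$. If all forms in $T_L$ are nonnegative on $L'$, then $L+\epsilon L'\in Q$ for some $\epsilon>0$. This shows that $T_L$ again satisfies the hypothesis. Its span is smaller, so finitely many elements of $T_L$ cut out $Q$ near $L$. Near a point outside $Q$, one element of $T$ suffices. The lemma follows by compactness of the unit sphere.
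\end{pf}

\begin{proposition}\label{slab}
For each slab $\Sigma$ there are curves $C_1,\ldots,C_r\subset X$ such that a class $D\in\Sigma$ is nef if and only if $D\cdot C_i\geq0$ for all $i$. In particular $\Sigma\cap\Nef{X}$ is rational polyhedral.
\end{proposition}

\begin{pf}
We may enlarge $\Sigma$ to contain $H$. Consider the nef classes $D\in\Sigma$ with $D\cdot F=1$. They form an unbounded set. The main point is that they nevertheless satisfy the hypothesis of Lemma \ref{smallcurve} with a single value of $a$.

These classes are bounded modulo $W$ by definition. They are bounded modulo $V$, because their degree on any component of a fibre of $f'$ lies in $[0,1]$. So they are bounded modulo $V\cap W$. By Lemma \ref{hodge}(b), the classes $\theta(D)$ lie in a fixed polytope of classes of degree $1$ on the fibres of $f'$.

We now work on the normalisation of $X'$. Since $-\mu^*K_X$ is the pullback of a big class on $S'$, there are $m,\epsilon>0$ such that each vertex of the polytope becomes big after adding $\mu^*(-mK_X-\epsilon H)$. Write each of these finitely many big classes as an ample class plus an effective $\R$-Cartier divisor. Choose an effective divisor $\Theta$ on $X$ such that $\mu^*\Theta$ is at least as large as each of these effective divisors. Now
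$$\mu^*D=\theta(D)+\tfrac1df'^*\pair{D}{H},$$
and the last term is nef. So for each $D$ there is an $\R$-Cartier divisor $E$ with $0\leq E\leq\mu^*\Theta$ such that $\mu^*(D-mK_X-\epsilon H)-E$ is ample.

Given $x\in X$, choose an effective $A$ which is $\R$-linearly equivalent to this ample divisor and does not contain the centre of the valuation $\ord_x$. Then $A+E=\mu^*D_x$ for an effective $D_x\equiv D-mK_X-\epsilon H$, and
$$\mult_xD_x=\ord_x(E)\leq\mult_x\Theta .$$
Fix $0<t<1/m$ with $t\mult_x\Theta<\frac12$ for all $x$, and put $\Delta_x=tD_x$ and $a=t\epsilon$. Then
$$tD-K_X-\Delta_x-aH\equiv-(1-tm)K_X$$
is nef, as required. So there is one constant $c$ such that every nef, non-ample $D\in\Sigma$ with $D\cdot F>0$ vanishes on some $c$-small curve.

Suppose $D\in\Sigma$ is nonnegative on all $c$-small curves. The classes $D+sH$ with $s>0$ are positive on these curves, so none of them is nef and non-ample. They are ample for large $s$, hence for all $s>0$, and so $D$ is nef. Thus $\Sigma\cap\Nef{X}$ is cut out by the finitely many inequalities of $\Sigma$ together with the bounded set of forms $C/(H\cdot C)$, for $C$ a $c$-small curve. By Lemma \ref{gap}, Lemma \ref{convex} applies.
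\end{pf}

It remains to control the nef cone modulo $W$. A translation need not be biregular. The next theorem shows that the biregular ones account for all directions in which the nef cone is unbounded.

\begin{theorem}\label{cover}
There is a slab $\Sigma$ such that $\Nef{X}=(G\cap\Aut(X))\cdot(\Sigma\cap\Nef{X})$. If $n\geq3$, $f$ is flat and $S$ has Picard number $1$, then $\Nef{X}$ is contained in a slab.
\end{theorem}

\begin{pf}
By Lemma \ref{hodge}(d) the face $\Nef{X}\cap F^\perp$ lies in $W$, hence in every slab. So we need only consider the set $\mathcal N$ of nef classes with $D\cdot F=1$. If $X_\eta$ is not smooth, then $F^\perp=W$ and there is nothing more to prove. Assume that $X_\eta$ is smooth.

Choose $P$ in the relative interior of $\Nef{X}\cap F^\perp$. By Lemma \ref{hodge}(b) we have $\mu^*P=f'^*P'$ for a nef class $P'$ on $S'$. Let $\mathcal Z$ be the set of curves in $X$ on which $P$ has degree $0$. It includes all components of fibres of $f'$. Let $V_P\subset V$ be the rational subspace of classes vanishing on $\mathcal Z$. By the choice of $P$, it contains $\Nef{X}\cap F^\perp$. Proposition \ref{slab}, applied to a slab containing $D$, gives:

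\smallskip
$(*)$ {\it If $D$ is nonnegative on $\mathcal Z$, and either $D\cdot F>0$ or $D\in W$, then $D+mP$ is nef for $m\gg0$.}
\smallskip

{\it Step 1: $\mathcal N$ is bounded modulo $V_P$.} It suffices to show that any $D\in F^\perp$ which is nonnegative on $\mathcal Z$ lies in $V_P$. Such a class lies in $V$. If $B\subset S'$ is a curve with $P'\cdot B=0$, then $D$ is nef on $X'_B$, so equality holds in Lemma \ref{hodge}(a). Hence $\theta(D)$ vanishes on every curve of $X'$ on which $\mu^*P$ vanishes. These include the curves contracted by $\mu$. By Lemma \ref{hodge}(c), we have $\frac1df'^*\pair{D}{H}=\mu^*w$ for some $w\in W$, and $w$ agrees with $D$ on $\mathcal Z$. By $(*)$ the class $w+mP$ is nef for large $m$. It lies in $F^\perp$, hence in $V_P$. So $w\in V_P$, and therefore $D\in V_P$.

{\it Step 2: if $D\in V_P$ is a divisor as in Lemma \ref{translation}, then $g_D$ is an automorphism.} If $P'\cdot B=0$, then $D$ is numerically trivial on $X'_B$, so $\pair{D}{H}$ and $\pair{D}{D}$ have degree $0$ on $B$. By Lemma \ref{hodge}(c), the last term of (\ref{formula}) lies in $V_P$. Hence $g_D(H)-H\in V_P$. Applying $(*)$ to $g_D(H)-\frac12H$, we see that
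$$g_D(H+mP)=g_D(H)+mP$$
is ample for large $m$. A pseudo-automorphism taking an ample class to an ample class is an automorphism.

These automorphisms act on the hyperplane $\{D\cdot F=1\}$ of $N^1(X)/W$ by translations, which span the image of $V_P$. By Step 1 they move every point of $\mathcal N$ into the preimage of a fixed polytope. This proves the first claim.

{\it Step 3: the second claim.} Here $S'=S$ and $X'=X$. By Step 1 it suffices to prove $V_P\subset W$. Let $D$ be as in Step 2, put $b=-\pair{D}{D}$, and let $A$ be ample on $S$. Formula (\ref{formula}) for $mD$ reads
$$g_D^m(H)=H+m\left(dD-f^*\pair{D}{H}\right)+\tfrac12m^2d\,f^*b .$$
Since $g_D$ is an automorphism over $S$, the number $g_D^m(H)^3\cdot(f^*A)^{n-3}$ is independent of $m$. Its coefficient of $m^4$ is $(\frac34-\frac32)d^3\,(b^2\cdot A^{n-3})$. As $b$ is numerically a multiple of $A$, this forces $b=0$. Lemma \ref{hodge}(a) now gives $\theta(D)=0$, so $D\in W$.
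\end{pf}

Apply Theorem \ref{looijenga} with $U=\Sigma\cap\Nef{X}$, which is rational polyhedral by Proposition \ref{slab}. It gives a rational polyhedral fundamental domain on $\Nef{X}$ for every subgroup of $\Aut(X)$ containing $G\cap\Aut(X)$. Together with the second claim of Theorem \ref{cover}, this proves statement (1) of Theorem \ref{main}. It also shows that $\Nef{X}$ is the convex hull of its rational points.

\section{Movable cone}

In this section $n=3$, and we prove statement (2) of Theorem \ref{main}. In characteristic $0$ it follows from \cite{Xu1}, the last sentence of Section \ref{sect-nef}, and the smoothness of flops \cite{Kollar}. So we assume $p>0$.

We first show that nef classes are effective. Next we show that a wall of the nef cone either bounds the movable cone or can be crossed by a flop to another smooth threefold. Since flops terminate, Proposition \ref{slab} then gives a finite decomposition of the movable cone inside each slab. Finally we move one slab around by translations.

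\begin{proposition}\label{effective}
Every nef class on $X$ is effective.
\end{proposition}

\begin{pf}
We may extend $k$ to be uncountable. It suffices to treat a class $D$ which spans an extremal ray of $\Nef{X}$ and is not big. By Section \ref{sect-nef} we may take $D$ to be integral.

We claim that $D$ is numerically trivial on the very general fibre of some proper fibration with positive-dimensional connected fibres, defined on an open subset of $X$. If $D\cdot F=0$ we take $f$. If $D\cdot F>0$, then $D-K_X$ is nef and big. By \cite[Theorem 1.4]{CTX}, a nef class which is $K_X$ plus a big class, and has maximal nef dimension, is big. So we may take the nef reduction of $D$ \cite[Theorem 2.9]{CTX}.

The base is not a point, as $D\neq0$. If the base is a curve, the fibration extends to a morphism on $X$, with fibre $\Phi$ say. Then $D\cdot\Phi\cdot H=0$, so $D$ is a positive multiple of $\Phi$ by the Hodge index theorem.

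If the base is a surface, flatten the fibration as in Section \ref{sect-fib}, with $S'$ smooth. By Lemma \ref{hodge} we have $\mu^*D=f'^*D'$ for a nef class $D'\neq0$. Suppose $\beta\in N^1(S')$ vanishes on all curves on which $D'$ vanishes. By Lemma \ref{hodge}(c) we have $f'^*\beta=\mu^*w$, where $w$ vanishes on all curves on which $D$ vanishes. For small $\epsilon$ the classes $D\pm\epsilon w$ lie in a fixed slab for $f$. This is clear if $D\cdot F>0$, and otherwise our fibration is $f$ and $D,w\in W$. By Proposition \ref{slab} these classes are nef for small $\epsilon$. Since $D$ is extremal, $\beta$ is a multiple of $D'$. In other words, the hyperplane $D'^\perp$ is spanned by the classes of curves that it contains.

If $D'^2>0$, then $D'$ is big. Otherwise $D'\in D'^\perp$, so $D'\equiv E_+-E_-$, where $E_\pm$ are effective, have no common component, and satisfy $D'\cdot E_\pm=0$. Here $E_+\neq0$ and $E_+^2=E_+\cdot E_-\geq0$. By the Hodge index theorem, $D'$ is a positive multiple of $E_+$. In both cases $D'$ is effective, and hence so is $D$.
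\end{pf}

For flops we use Tanaka's theorem \cite{Tanaka2}: in any positive characteristic, a flopping contraction of an extremal ray on a smooth projective threefold has a flop, and the flop is smooth. What we have to supply is the projective contraction.

\begin{lemma}\label{flop}
Let $L$ be a nef divisor with $L\cdot F>0$ such that $R=L^\perp\cap\Curv{X}$ is a ray. Then one of the following holds.

(i) Every class in $\Mov{X}$ is nonnegative on $R$.

(ii) $K_X\cdot R=0$, the ray $R$ has a small projective contraction over $S$, and its flop is a smooth projective threefold.
\end{lemma}

\begin{pf}
If $K_X\cdot R<0$, then $R$ is spanned by a rational curve \cite{Mori}. The corresponding map from $\P^1$ deforms in a family of dimension at least $4$. So curves in $R$ sweep out at least a surface, and (i) holds.

Otherwise $K_X\cdot R=0$. Replacing $L$ by $L-K_X$, we may assume that $L$ is big. Suppose $L^2\cdot E=0$ for some surface $E$. Then $R$ is spanned by $L\cdot E$, or by $H\cdot E$ if $L\cdot E\equiv0$. Movable divisors are nonnegative on both classes, so (i) holds.

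So we may assume that $L$ is big on every surface. The curves on which $L$ vanishes are then finite in number. Let $\Gamma$ be their reduced union. By \cite{CMM} it is the augmented base locus of $L$. So for suitable $m$ and $\epsilon>0$, the base ideal $J$ of $M=m(L-\epsilon H)$ has zero set $\Gamma$. Note that $-M$ is ample on $\Gamma$ and $K_X$ is numerically trivial on $\Gamma$.

We claim that $H^1(\cO_X/J)=0$. Fix $\Theta\in|M|$ and $t>0$ with $t\mult_x\Theta<1$ for all $x$. For $q=p^e$ put $a=\lfloor tq\rfloor$ and $N=(1-q)K_X-a\Theta$. The trace $\Fr^e_*\cO_X(N)\to\cO_X$ of (\ref{trace}) is surjective. Hence $\cO_X/J$ is a quotient of $\Fr^e_*(\cO_X(N)\otimes\cO_X/J^j)$ as soon as $J^j\subset J^{[q]}$. Each sheaf $\cO_X(N)\otimes J^i/J^{i+1}$ is a quotient of a sum of copies of
$$\cO_X((1-q)K_X-(a+i)M)\otimes\cO_X/J .$$
For $q$ large, Fujita vanishing shows that this sheaf has no $H^1$ for any $i\geq0$. Since $H^1$ is right exact on sheaves supported on $\Gamma$, the claim follows. The same proof applies to every power of $J$.

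In particular $H^1(\cO_\Gamma)=0$, so $L|_\Gamma$ is trivial. Keel's theorem \cite[Theorem 0.2]{Keel} says that a nef line bundle in characteristic $p$ is semiample if its restriction to its exceptional locus is. So $L$ defines a small contraction $\varphi:X\to Z$ of $R$, through which $f$ factors. We have $R^1\varphi_*\cO_X=0$ by the claim, so $K_X$ descends to a Cartier divisor on $Z$, and $Z$ is Gorenstein by duality. Tanaka's theorem gives (ii).
\end{pf}

The flop again satisfies the hypotheses of Theorem \ref{main}, with the same base $S$. Call a threefold obtained from $X$ by finitely many such flops a {\it model}. We identify its space $N^1$ with $N^1(X)$. This preserves $F$, $W$, slabs and the movable cone. Termination is proved by the usual discrepancy argument \cite{Kollar}, \cite[Theorem 6.17]{KM}. We include it to show that the characteristic plays no role.

\begin{lemma}\label{termination}
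Let $D$ belong to a slab. There is no infinite sequence $X_0\dashrightarrow X_1\dashrightarrow\cdots$ of flops of models in which every flopped ray has negative degree on $D$.
\end{lemma}

\begin{pf}
The class $D-mK_X$ is effective for large $m$. Indeed it is big if $D\cdot F>0$, and every vertical prime divisor lies in a member of some $|-mK_X|$. So we may take $D$ to be an effective $\R$-divisor.

On a smooth threefold, the divisorial valuations of discrepancy $1$ are exactly the orders of vanishing along curves. Flops preserve discrepancies, so they identify the sets of curves on the various $X_i$. By the negativity lemma, a flop strictly decreases the multiplicity of $D$ along each flopping curve. It leaves the multiplicities along other curves unchanged. These multiplicities are bounded and are sums of coefficients of $D$, so they take finitely many values.

Suppose the sequence is infinite. Let $b>0$ be the largest multiplicity attained by flopping curves infinitely often. Dropping finitely many steps, we may assume that no flopping curve has multiplicity greater than $b$. Every curve created by a flop then has multiplicity less than $b$. So infinitely many distinct curves of multiplicity $b$ on $X_0$ are eventually flopped. All but finitely many of them meet the smooth locus of the support of $D$. Hence infinitely many lie on one component $E_0$ of $D$ with coefficient $b$.

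The transforms $E_i$ of $E_0$ contain no curve created by a flop. So the birational map $E_0\dashrightarrow E_i$ extracts no curve, and induces a morphism of the normalised surfaces. The number of curves it contracts tends to infinity with $i$. This is impossible, since that number is bounded by the Picard number of a resolution of $E_0$.
\end{pf}

\begin{proposition}\label{finite}
For each slab $\Sigma$ there are finitely many models $Y_1,\ldots,Y_s$ with
$$\Sigma\cap\Mov{X}=\bigcup_i\left(\Sigma\cap\Nef{Y_i}\right).$$
\end{proposition}

\begin{pf}
Let $Y$ be a model. Choose a slab $\Sigma'\supset\Sigma$ whose interior contains an ample class of $Y$. By Proposition \ref{slab} the cone $\Sigma'\cap\Nef{Y}$ is rational polyhedral. Its facets which meet the interior of $\Sigma'$ define finitely many rays as in Lemma \ref{flop}. We call these the {\it test rays} of $Y$. A class in $\Sigma$ is nef on $Y$ exactly when it is nonnegative on them.

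Consider the countable family of sets consisting of the cones $\Sigma\cap\Nef{Y}$, and the open half-spaces $\{D:D\cdot R<0\}$ for test rays $R$ of type (i) on all models. The half-spaces are disjoint from $\Mov{X}$. So it suffices to show that finitely many members of the family cover $\Sigma$.

Suppose not. Enumerate the family and choose $v_i\in\Sigma$ outside the first $i$ members. Fix an inner product and pass to subsequences as necessary. Let $D_1$ be the limit of the directions of the $v_i$. Let $D_2$ be the limit of the directions of their projections orthogonal to $D_1$, and continue until the projections vanish. This gives classes $D_1,\ldots,D_r$. Put
$$D^{(j)}(\epsilon)=D_1+\epsilon D_2+\cdots+\epsilon^{j-1}D_j,\qquad D^{(0)}=0 .$$
Any linear form has the same sign on $v_i$ for large $i$ as on $D^{(r)}(\epsilon)$ for small $\epsilon>0$. So every $D^{(j)}(\epsilon)$ lies in $\Sigma$ for small $\epsilon$. Each member of the family is defined by finitely many linear inequalities, so no member contains $D^{(r)}(\epsilon)$ for all small $\epsilon$.

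We show by induction on $j$ that $D^{(j)}(\epsilon)$ is nef on some fixed model for all small $\epsilon$. For $j=r$ this is the desired contradiction. Suppose that on $Y$ it holds for $j-1$ but not for $j$. Then some test ray $R$ of $Y$ satisfies
$$D_1\cdot R=\cdots=D_{j-1}\cdot R=0,\qquad D_j\cdot R<0.$$
It is negative on $D^{(r)}(\epsilon)$ for small $\epsilon$, so it is not of type (i), and we can flop it. The classes $D^{(j-1)}(\epsilon)$ vanish on $R$, so they remain nef and we can repeat the step. All the flopped rays are negative on one fixed class $D^{(j)}(\epsilon_0)\in\Sigma$. By Lemma \ref{termination} the process stops, which completes the induction.
\end{pf}

\begin{theorem}
There is a rational polyhedral cone $U$ with $G\cdot U=\Mov{X}^e$. The nef cone of every SQM of $X$ is a $G$-translate of the nef cone of one of finitely many models.
\end{theorem}

\begin{pf}
By Lemma \ref{translation}, $G$ contains elements acting on the hyperplane $\{D\cdot F=1\}$ of $N^1(X)/W$ as a full lattice of translations. So there is a slab $\Sigma$ with
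$$G\cdot\Sigma=W\cup\{D: D\cdot F>0\}.$$
This set contains all effective classes, because an effective divisor with $D\cdot F=0$ is vertical. Put $U=\Sigma\cap\Mov{X}$. It is convex, and it is a finite union of rational polyhedral cones by Propositions \ref{slab} and \ref{finite}. So it is rational polyhedral. It consists of effective classes, by Proposition \ref{effective} applied to the models $Y_i$. Hence $G\cdot U=\Mov{X}^e$.

The ample cone of an SQM is an open subset of $\Mov{X}^e$. It is therefore covered by the countably many cones $g\Nef{Y_i}$, and meets the interior of one of them. Two SQMs with a common ample class are isomorphic, compatibly with their maps to $X$. This proves the second claim.
\end{pf}

By Theorem \ref{looijenga}, every subgroup of $\PsAut(X)$ containing $G$ has a rational polyhedral fundamental domain on $\Mov{X}^e$. The models are smooth, so statement (2) of Theorem \ref{main} is proved.

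\end{document}
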